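\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\col}{\mathrm{col}}

\begin{document}

\title{Reaching collective estimation rates with $n+1$ steps of stepwise multiparameter metrology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stepwise estimation has been proposed for quantum probes with nearly singular Fisher information, on the basis of a comparison between lower bounds. We determine what it achieves in actual mean squared error. For every finite-dimensional probe that depends analytically on $n$ identifiable parameters, $n+1$ steps of single-copy measurements reach the worst-case error of the best collective measurement up to a constant factor. The Fisher information may be singular and the rank of the state may change. For every $n$ there is a probe on which $n$ steps give a strictly worse scaling. For two-parameter qubit probes, two steps can save almost a square root in the number of copies over every fixed measurement setting, and no larger saving is possible.
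\end{abstract}
\maketitle

\emph{Introduction.--}
A quantum sensor usually responds to several unknown quantities at once, and the theory of estimating them is built on the quantum Fisher information matrix (QFIM)~\cite{helstrom,holevo,review}. This theory becomes unreliable in two situations: (i) the QFIM approaches a singular matrix, and (ii) the rank of the probe state changes~\cite{safranek}. Mukhopadhyay, Bayat, Montenegro and Paris~\cite{mbmp} proposed stepwise estimation (SE) as a remedy for the first. For two parameters, they showed that an SE precision bound lies below the bound for joint estimation (JE) when the QFIM is close to singular. Fazio, He and Paris extended this bound to any number of parameters~\cite{fazio}, while a photonic experiment found that the advantage disappears in a Bayesian setting~\cite{manrique}. Other remedies alter the probe itself~\cite{cavazzoni}. What error can SE actually reach with a given singular probe, and how many steps does it take?

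The closest answers concern regular models and tomography. At a regular point, two stages attain the best single-copy precision~\cite{gillmassar}. For nearly pure qubits, a second stage improves the infidelity~\cite{bagan,mahler}, and optimal scaling is also known at a fixed rank-deficient state~\cite{xiao}. Uniformly over all states, adaptive tomography with $M$ copies reaches infidelity $1/M$ up to logarithms, using a number of rounds that grows with $M$~\cite{chen,flammia}. Adaptivity also helps in fidelity testing~\cite{seyfried} and Gaussian tomography~\cite{loglog}, and algebraic geometry has been applied to Bayesian inference in singular quantum models~\cite{yano}.

In this letter, we show that the number of steps is governed by the number $n$ of parameters. For any analytic probe, $n+1$ steps match the best collective measurement up to a constant, with no logarithmic loss. This number depends neither on $M$ nor on the dimension or rank of the probe, and it cannot be lowered. We also replace the comparison of bounds in Ref.~\cite{mbmp} by an unbounded separation between the errors of SE and JE. All proofs are in the supplemental material (SM).

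\emph{Multiparameter joint estimation scheme.--}
Let $\rho(\bl)$ be a state on $\mathbb{C}^D$, with $\bl=(\lambda_1,\dots,\lambda_n)$ in a compact box $\Lambda$. We call the probe \textit{analytic} if the entries of $\rho$ are real-analytic on a neighborhood of $\Lambda$, and \textit{identifiable} if different parameters give different states. As in Ref.~\cite{mbmp}, JE means that the measurement setting is fixed before any of the $M$ copies is measured. We allow a different positive operator-valued measure (POVM) on each copy. A \textit{collective} measurement is an arbitrary POVM on $\rho(\bl)^{\otimes M}$.

Where the QFIM $\mathbf{Q}$ is invertible, every locally unbiased estimator has total variance at least $\mu/M$, with $\mu=\Tr\mathbf{Q}^{-1}$, even for collective measurements~\cite{helstrom}. Near a singularity $\mu$ diverges although the error on $\Lambda$ is bounded. We therefore compare schemes through the minimax error
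\begin{equation}
\cE(M)=\inf\,\sup_{\bl\in\Lambda}\ \mathbb{E}_{\bl}\,|\hat{\bl}-\bl|^2 ,
\end{equation}
where the infimum runs over the allowed measurements and over all estimators, biased or not.

\emph{Multiparameter stepwise estimation scheme.--}
Ref.~\cite{mbmp} spends $\gamma M$ copies on $\lambda_1$ and the rest on $\lambda_2$, and assigns this scheme the cost $[\mathbf{Q}^{-1}]_{11}/\gamma+1/[(1-\gamma)Q_{22}]$. Optimized over $\gamma$ and the order, this cost is below $\mu$ whenever
\begin{equation}
Q_{12}^2/(Q_{11}Q_{22})>2\sqrt2-2 .
\label{eq:old}
\end{equation}
The cost, however, treats the first estimate as exact. The logarithmic derivative measured in the second step responds to $Q_{12}\delta\lambda_1+Q_{22}\delta\lambda_2$. To first order, an error $e$ in $\lambda_1$ thus shifts the estimate of $\lambda_2$ by $-qe$, where $q=Q_{12}/Q_{22}$. Including this shift gives
\begin{equation}
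\frac{(1+q^2)[\mathbf{Q}^{-1}]_{11}}{\gamma}+\frac{1}{(1-\gamma)Q_{22}}>\mu ,
\end{equation}
because $\mu=(1+q^2)[\mathbf{Q}^{-1}]_{11}+1/Q_{22}$. This is unavoidable, as every SE protocol is itself a POVM on $\rho^{\otimes M}$. Hence Eq.~\eqref{eq:old} does not certify a smaller error. What SE can do is beat every fixed setting and approach the collective optimum.

A \textit{$k$-step protocol} measures $k$ successive batches, containing at most $M$ copies in total. Each copy is measured individually. The size of a batch and its POVMs may depend on earlier batches and on random numbers. Writing $\cE_k$ for the minimax error of such protocols, JE corresponds to $k=1$, and $\cE_1\ge\cE_2\ge\dots\ge\cE_{\col}$. We measure the separation of two states with the Hilbert--Schmidt norm,
\begin{equation}
d(\bl,\bl')=\big\|\sqrt{\rho(\bl)}-\sqrt{\rho(\bl')}\big\|_2 .
\end{equation}
The fidelity $\|\sqrt{\rho}\sqrt{\rho'}\|_1$ is at least $\Tr\sqrt\rho\sqrt{\rho'}=1-d^2/2$.

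Our first main result is that every analytic probe admits an $(n+1)$-step protocol with
\begin{equation}
\Pr\nolimits_{\bl}\big[d(\hat{\bl},\bl)>u\big]\le C e^{-cMu^2}
\label{eq:tail}
\end{equation}
for all $\bl$, $M$ and $u>0$. Throughout, $C$ and $c$ are positive constants that depend only on the probe, and $\asymp$ denotes equality up to such constants. In particular, the mean infidelity is $O(1/M)$ uniformly on $\Lambda$. If the probe is identifiable, there is a rational $\kappa>0$ such that
\begin{equation}
\cE_{n+1}(M)\asymp\cE_{\col}(M)\asymp M^{-\kappa}.
\label{eq:main}
\end{equation}

The protocol keeps the idea of Ref.~\cite{mbmp} of fixing one unknown at a time, but lets the geometry of the model choose that unknown. A yes/no test of a unit vector $\phi$ estimates the amplitude $h_\phi=\|\sqrt\rho\,\phi\|$ to accuracy $M^{-1/2}$, however small $h_\phi$ is. We start from the set $S_0$ of all matrices $\sqrt{\rho(\bl)}$, whose dimension is at most $n$. In step $j$ we perform a bounded number of tests. They are chosen so that, outside a set of lower dimension, some $h_\phi$ always varies along $S_{j-1}$ with slope bounded away from zero. Equating this amplitude to its measured value removes one degree of freedom and leaves a set $S_j$. The slope bound ensures that errors grow by only a constant factor per step. After $n$ steps finitely many candidates remain, and the last step selects one.

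The difficulty is that a test probing a small eigenvalue must be aligned with an unknown eigenvector, and yet a bounded list of tests has to serve all of $S_{j-1}$. We cut $S_{j-1}$ into nearly flat pieces~\cite{kp} and align the tests with the point of each piece where $\Tr\sqrt\rho$ is smallest. A matrix inequality and the convexity of $h_\phi$ then give the required slope on the whole piece.

\emph{Qubit probe.--}
To compare SE with JE, take $\Lambda=[-1,1]^2$, an integer $b\ge1$, and
\begin{gather}
\rho=(1-2w)|\psi\rangle\langle\psi|+w\,\mathbb{I},\qquad
|\psi\rangle=\frac{|0\rangle+z|1\rangle}{\sqrt{1+|z|^2}},\nonumber\\
z=\lambda_1+i\lambda_2^2,\qquad \sqrt w=\lambda_2^{2b}(2+\lambda_2)/5 .
\label{eq:qubit}
\end{gather}
As $\lambda_2\to0$, $Q_{22}$ vanishes while $Q_{11}$ does not. After a rotation of the parameter axes by $\pi/4$, which preserves the total error, the left side of Eq.~\eqref{eq:old} tends to one. For this probe,
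\begin{equation}
\cE_2\asymp\cE_{\col}\asymp M^{-\frac1{2b+1}},\qquad
\cE_1\ge c\,(M\ln M)^{-\frac1{4b}} .
\label{eq:qubitrates}
\end{equation}
The first step finds $|\psi\rangle$. The second measures in the estimated eigenbasis and reads the sign of $\lambda_2$ from $w$. The mechanism is that of adaptive qubit tomography~\cite{bagan,mahler,seyfried}, which here changes the scaling of the parameter error itself.

Thus $\cE_1/\cE_2$ diverges for every $b$. To match SE with $M$ copies, JE needs $M^{4b/(2b+1)}$ copies up to a logarithm, and this exponent tends to $2$ as $b$ grows. Conversely, $\cE_1\le CM^{-\kappa/2}$ for every identifiable analytic probe, so the exponent never exceeds $2$. This is our second main result. We also find that $\cE_1\asymp\cE_{\col}$ whenever the rank of $\rho$ is constant. A singular QFIM alone, as for the pure probes of Ref.~\cite{mbmp}, therefore cannot produce an advantage that grows with $M$.

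\emph{Multilevel probe.--}
Can the number of steps be reduced? Consider an incoherent mixture of $n+1$ signals of rapidly decreasing brightness. Each of the first $n$ has an unknown direction and masks all dimmer signals until that direction has been learned. The dimmest carries the sign of $\lambda_n$. In the SM we realize this with an identifiable polynomial probe of dimension $n+2$, for which
\begin{equation}
\cE_{n+1}\le CM^{-\frac1{2b+1}},\qquad \cE_n\ge cM^{-\frac1{2b+2}},
\label{eq:sharp}
\end{equation}
with an explicit integer $b=b(n)$. The gap between the exponents is small but strictly positive. Hence $n+1$ is exactly the number of steps that Eq.~\eqref{eq:main} requires in the worst case. This is our third main result.

\emph{Many-body probes.--}
The constants in Eq.~\eqref{eq:tail} are uniform over natural families of probes. For polynomial probes on a given box they depend only on $n$, $D$ and the degree, however ill-conditioned the QFIM is. For Gibbs states of an analytic Hamiltonian at known temperature, they are independent of the temperature. For example, three steps give infidelity $O(1/M)$ for the two-field Ising chain of Ref.~\cite{mbmp}, uniformly over all positive temperatures and over any box of field values. Three steps suffice for every chain length, although the constants depend on the length.

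\emph{Conclusions.--}
We have established three facts about stepwise estimation. First, $n+1$ steps of single-copy measurements attain the collective error rate for every identifiable analytic probe with $n$ parameters. Second, SE can beat every fixed setting by an almost quadratic factor in the number of copies, already for two parameters of a qubit, and quadratic is the limit. Third, $n$ steps do not suffice in general. These results concern worst-case rates. We have not optimized the constants, which may be large, and we make no claim that the tests can be computed efficiently. Both questions matter for large probes and remain open.

\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section{Supplemental Material}

\subsection{Review of statistical and geometric tools}

\emph{Statistics.--}
The following facts are standard~\cite{tsybakov}. For two distributions let $H^2=\sum_x(\sqrt{p_x}-\sqrt{q_x})^2$. The total variation distance $v$ is at most $H$, and $H^2$ is subadditive over independent trials. Every POVM is a coarse-graining of a rank-one POVM $\{\nu_x|\phi_x\rangle\langle\phi_x|\}$, with unit vectors $\phi_x$ and $\sum_x\nu_x=D$ (sums may be integrals). Its outcome distributions for two states $\rho,\sigma$ satisfy
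\begin{equation}
H^2\le\sum_x\nu_x\frac{\langle\phi_x|\rho-\sigma|\phi_x\rangle^2}{\langle\phi_x|\rho+\sigma|\phi_x\rangle}.
\label{s:hell}
\end{equation}
If $\hat p$ is the frequency in $m$ trials of an event of probability $p$, then
\begin{equation}
\Pr\big[|\sqrt{\hat p}-\sqrt p|>u\big]\le2e^{-mu^2}.
\label{s:chernoff}
\end{equation}
This is the Chernoff bound, combined with the fact that relative entropy is at least $H^2$.

If the data under $\bl$ and $\bl'$ have total variation distance $v$, the mean squared error of any estimator, averaged over the two values, is at least
\begin{equation}
|\bl-\bl'|^2(1-v)/4
\label{s:lecam}
\end{equation}
(Le Cam's bound). Following the modulus-of-continuity method~\cite{donoho}, put $\omega(\epsilon)=\max\{|\bl-\bl'|:d(\bl,\bl')\le\epsilon\}$. When $d^2\le1/(4M)$, the $M$-copy states have fidelity at least $(1-d^2/2)^M\ge7/8$. Then $v\le\sqrt{1-(7/8)^2}<1/2$ for every collective measurement, and so
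\begin{equation}
\cE_{\col}(M)\ge\tfrac18\,\omega\big(1/(2\sqrt M)\big)^2 .
\label{s:col}
\end{equation}

\emph{Geometry.--}
We say \textit{definable} for sets and maps in the o-minimal structure $\mathbb{R}_{\rm an}$. These are obtained from polynomials and from analytic functions on compact boxes by equations, inequalities, logical operations and quantifiers over real variables. A family $(S_\tau)_\tau$ is definable if the set $\{(\tau,A):A\in S_\tau\}$ is. We use the following results~\cite{vdd,vddm}.
\begin{enumerate}
\item[(G1)] Closures, derivatives and tangent spaces are definable, also in families. A point can be chosen from each nonempty member of a definable family by a definable map.
\item[(G2)] Definable maps do not increase dimension. The dimension of a finite union is the largest of the dimensions, and $\dim(\overline U\setminus U)<\dim U$ for nonempty $U$.
\item[(G3)] Let $\dim S\le r$, and let $S^\circ$ be the set of points near which $S$ is an $r$-dimensional $C^1$ submanifold. Then $S^\circ$ is open in $S$ and definable, also in families, and $\dim(S\setminus S^\circ)<r$.
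\item[(G4)] Zero-dimensional definable sets are finite. In a definable family their sizes are bounded.
\item[(G5)] A positive definable function on an interval $(0,\epsilon_0)$ equals $(a+o(1))\epsilon^\kappa$ as $\epsilon\to0$, for some $a>0$ and rational $\kappa$.
\end{enumerate}
We also need the quasi-convex decomposition of Kurdyka and Parusi\'nski, in its version with parameters~\cite{kp}.
\begin{enumerate}
\item[(G6)] There is a constant $W$, depending only on $s$, with the following property. Every definable family of subsets of $\mathbb{R}^s$ is a disjoint union of finitely many definable families $(\Gamma_\tau)_\tau$ such that any $A,B\in\Gamma_\tau$ are joined within $\Gamma_\tau$ by a piecewise $C^1$ arc of length at most $W|A-B|$.
\end{enumerate}

\subsection{Sufficiency of $n+1$ steps}

\begin{theorem}\label{thm:upper}
Every analytic probe with $n$ parameters admits an $(n+1)$-step protocol of single-copy yes/no projective measurements that satisfies Eq.~\eqref{eq:tail}. If the probe is identifiable, then $\omega(\epsilon)\asymp\epsilon^\kappa$ as $\epsilon\to0$ for a rational $\kappa>0$, and Eq.~\eqref{eq:main} holds.
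\end{theorem}

We regard the Hermitian $D\times D$ matrices as a Euclidean space with the norm $\|\cdot\|_2$. For a unit vector $\phi$, the function $h_\phi(A)=\|A\phi\|$ is convex, $1$-Lipschitz, and smooth wherever it is positive. For $B\ge0$ choose an orthonormal eigenbasis $\{e_j\}$ and set
\begin{equation}
\Phi(B)=\{e_j\}\cup\big\{(e_j+\zeta e_k)/\sqrt2:\ j<k,\ \zeta\in\{\pm1,\pm i\}\big\}.
\end{equation}
Such vectors are familiar from adaptive tomography~\cite{flammia}. What we need is a one-sided inequality for them, valid for any spectrum.

\begin{lemma}\label{lem:one}
Let $c_0=1/(10D^2)$. If $A,B\ge0$ and $\Tr A\ge\Tr B$, then
\begin{equation}
\max_{\phi\in\Phi(B)}\big[h_\phi(A)-h_\phi(B)\big]\ge c_0\|A-B\|_2 .
\end{equation}
\end{lemma}

\emph{Proof.--}
Call the left side $\eta$ and put $X=A-B$. Work in the basis $\{e_j\}$, in which $B$ has diagonal entries $B_j$. We have $X_{jj}\le\|Ae_j\|-B_j\le\eta$. Since $\Tr X\ge0$, it follows that $\eta\ge0$ and
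\begin{equation}
-(D-1)\eta\le X_{jj}\le\eta .
\label{s:diag}
\end{equation}
Let $r_j^2=\sum_{l\ne j}|X_{lj}|^2$. From $A_{jj}^2+r_j^2=\|Ae_j\|^2\le(B_j+\eta)^2$ we get
\begin{equation}
r_j^2\le(\eta-X_{jj})(B_j+\eta+A_{jj})\le2D\eta\,(B_j+\eta).
\label{s:row}
\end{equation}

Now fix $j\ne k$, labeled so that $B_j\ge B_k$, and put $\beta=B_j+\eta$. Up to a phase, each $\phi=(e_j+\zeta e_k)/\sqrt2$ belongs to $\Phi(B)$, and $h_\phi(B)^2=(B_j^2+B_k^2)/2\le B_j^2$. Squaring $h_\phi(A)\le h_\phi(B)+\eta$ gives
\begin{equation}
\tfrac12\big[(A^2)_{jj}+(A^2)_{kk}\big]+\operatorname{Re}\big[\zeta(A^2)_{jk}\big]\le\tfrac12(B_j^2+B_k^2)+2\eta B_j+\eta^2 .
\end{equation}
By Eq.~\eqref{s:diag}, $(A^2)_{ll}\ge A_{ll}^2\ge B_l^2-2(D-1)\eta B_j$ for $l=j,k$. Hence $\operatorname{Re}[\zeta(A^2)_{jk}]\le2D\eta\beta$ for all four values of $\zeta$, and so $|(A^2)_{jk}|\le3D\eta\beta$. On the other hand,
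\begin{equation}
(A^2)_{jk}=(A_{jj}+A_{kk})X_{jk}+\sum_{l\ne j,k}X_{jl}X_{lk},
\end{equation}
and the last sum has modulus at most $r_jr_k\le2D\eta\beta$. Therefore $A_{jj}|X_{jk}|\le5D\eta\beta$.

If $\beta>2D\eta$, then $A_{jj}\ge\beta-D\eta>\beta/2$, so $|X_{jk}|\le10D\eta$. Otherwise Eq.~\eqref{s:row} gives $|X_{jk}|\le r_j\le2D\eta$. Every entry of $X$ thus has modulus at most $10D\eta$, and $\|X\|_2\le10D^2\eta$. \qed

The next lemma describes one step of the protocol. The index $\tau$ will stand for the data of earlier steps.

\begin{lemma}\label{lem:step}
Let $K=30D^2$ and $r\ge1$. Let $(S_\tau)_\tau$ be a definable family of nonempty compact sets of positive semidefinite matrices, with $\dim S_\tau\le r$. There exist an integer $N$, unit vectors $\phi_1,\dots,\phi_N$ depending definably on $\tau$, and a definable family of nonempty compact sets $S'_{\tau,y}\subset S_\tau$, indexed by $\tau$ and $y\in\mathbb{R}^N$, such that $\dim S'_{\tau,y}\le r-1$ and
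\begin{equation}
\dist(A,S'_{\tau,y})\le K\max_{l}|h_{\phi_l}(A)-y_l|\qquad\text{for all }A\in S_\tau .
\label{s:step}
\end{equation}
\end{lemma}

\emph{Proof.--}
All constructions below are definable in $\tau$ by (G1), (G3) and (G6), and we omit this index. For $A\in S^\circ$ let $P_A$ be the orthogonal projector onto the tangent space of $S$ at $A$.

\emph{(i) Nearly flat pieces.}
Take $W$ from (G6) with $s=D^2$. Partition the compact set of rank-$r$ orthogonal projectors into finitely many semialgebraic sets of diameter at most $c_0/(2W)$ in operator norm. Split $S^\circ$ according to the set that contains $P_A$, and apply (G6) to each part. This partitions $S^\circ$ into pieces $\Gamma$ whose number is bounded independently of $\tau$.

Let $A,B\in\Gamma$, and let $\gamma$ be the arc from $B$ to $A$ given by (G6). Since $\dot\gamma=P_\gamma\dot\gamma$,
\begin{equation}
\|(1-P_A)(A-B)\|_2\le\int\|(P_\gamma-P_A)\dot\gamma\|_2\le\frac{c_0}{2}\|A-B\|_2 .
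\label{s:chord}
\end{equation}
By continuity the outer inequality also holds for $B\in\overline\Gamma$.

\emph{(ii) Choice of tests.}
For each nonempty piece choose $B_\Gamma\in\overline\Gamma$ of smallest trace. Let $\phi_1,\dots,\phi_N$ list the vectors of all the sets $\Phi(B_\Gamma)$, padded with arbitrary unit vectors so that $N$ does not depend on $\tau$. Write $h_l=h_{\phi_l}$.

Let $A\in\Gamma$ with $X=A-B_\Gamma\ne0$. By Lemma~\ref{lem:one} there is an $l$ with $h_l(A)-h_l(B_\Gamma)\ge c_0\|X\|_2$. In particular $h_l(A)>0$, so $h_l$ is differentiable at $A$, and convexity gives $\langle\nabla h_l(A),X\rangle\ge c_0\|X\|_2$. Using $\|\nabla h_l\|_2\le1$ and Eq.~\eqref{s:chord}, we obtain $\langle P_A\nabla h_l(A),X\rangle\ge c_0\|X\|_2/2$. As $c_0/2>1/K$, the sets
\begin{equation}
U_l=\big\{A\in S^\circ:\ h_l(A)>0,\ \|P_A\nabla h_l(A)\|_2>1/K\big\}
\end{equation}
cover $S^\circ$, except possibly for the finitely many points $B_\Gamma$. Each $U_l$ is open in $S$.

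\emph{(iii) Removing one dimension.}
Define
\begin{equation}
S'_y=\Big(S\setminus\bigcup_lU_l\Big)\cup\bigcup_l\Big[(\overline U_l\setminus U_l)\cup\{A\in U_l:h_l(A)=y_l\}\Big].
\end{equation}
The first set and each square bracket are closed in $S$, so $S'_y$ is compact. The first set has dimension less than $r$ by (ii) and (G3), and so does $\overline U_l\setminus U_l$ by (G2). Each level set is empty or an $(r-1)$-dimensional submanifold, by the implicit function theorem. Thus $\dim S'_y\le r-1$.

\emph{(iv) The distance bound.}
If $A$ lies in no $U_l$, then $A\in S'_y$. If $A\in U_l$, we use an Ekeland-type argument~\cite{ekeland}. Let $A_*$ minimize
\begin{equation}
A'\mapsto|h_l(A')-y_l|+\|A'-A\|_2/K
\end{equation}
over the compact set $\overline U_l$. Comparison with $A'=A$ gives $\|A_*-A\|_2\le K|h_l(A)-y_l|$.

Suppose that $A_*\in U_l$ and $h_l(A_*)\ne y_l$. Move from $A_*$ within $U_l$ at unit speed, in the direction $\pm P_{A_*}\nabla h_l(A_*)$ that brings $h_l$ closer to $y_l$. The first term decreases at a rate greater than $1/K$, while the second increases at a rate of at most $1/K$. This contradicts minimality. Hence $A_*\in S'_y$, which proves Eq.~\eqref{s:step} and shows that $S'_y$ is nonempty. \qed

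\emph{Proof of Theorem~\ref{thm:upper}.--}
The set $S_0=\{\sqrt{\rho(\bl)}:\bl\in\Lambda\}$ is compact and definable, and $\dim S_0\le n$. Apply Lemma~\ref{lem:step} with $r=n,n-1,\dots,1$, each time appending $y$ to the index $\tau$. This gives the test vectors for steps $1,\dots,n$ and sets $S_0\supset S_1\supset\dots\supset S_n$. By (G4), the size of $S_n$ is bounded independently of the data. Step $n+1$ tests all vectors in $\bigcup_{B\in S_n}\Phi(B)$.

The total number of tests is therefore at most a constant $N_*$. Each test measures $\{|\phi\rangle\langle\phi|,\mathbb{I}-|\phi\rangle\langle\phi|\}$ on $m=\lfloor M/N_*\rfloor$ fresh copies. Its datum $y$ is the square root of the frequency of the first outcome. After the last step, choose $\hat A\in S_n$ to minimize $\max_l|h_l(\hat A)-y_l|$ over the tests of that step. Output any $\hat{\bl}$ with $\sqrt{\rho(\hat{\bl})}=\hat A$.

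Let $A=\sqrt{\rho(\bl)}$ correspond to the true state, and let $\xi$ be the largest value of $|y-h_\phi(A)|$ among all tests performed. The first outcome of a test has probability $h_\phi(A)^2$. Applying Eq.~\eqref{s:chernoff} conditionally on the earlier steps, and then a union bound, gives
\begin{equation}
\Pr[\xi>u]\le2N_*e^{-mu^2}.
\label{s:xi}
\end{equation}

Put $\delta_j=\dist(A,S_j)$, so that $\delta_0=0$. A point $A'\in S_{j-1}$ nearest to $A$ satisfies $|h_l(A')-y_l|\le\delta_{j-1}+\xi$ for each test of step $j$. By Eq.~\eqref{s:step}, $\delta_j\le\delta_{j-1}+K(\delta_{j-1}+\xi)$. Hence $\delta_n+\xi\le(1+K)^n\xi$.

For the last step let $A'\in S_n$ be nearest to $A$. Apply Lemma~\ref{lem:one} to $\hat A$ and $A'$, taking the one of smaller trace as $B$. With the definition of $\hat A$, this yields
\begin{equation}
c_0\|\hat A-A'\|_2\le\max_l|h_l(\hat A)-h_l(A')|\le2\max_l|h_l(A')-y_l|\le2(\delta_n+\xi).
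\end{equation}
Since $2/c_0\le K$, we conclude that
\begin{equation}
d(\hat{\bl},\bl)\le(1+30D^2)^{n+1}\,\xi .
\end{equation}
Together with Eq.~\eqref{s:xi}, this proves Eq.~\eqref{eq:tail} for $M\ge N_*$. Smaller $M$ are covered by enlarging $C$, because $d\le\sqrt2$.

Now let the probe be identifiable. The function $\omega$ is definable and positive for $\epsilon>0$. By compactness and identifiability it tends to zero as $\epsilon\to0$. By (G5), $\omega(\epsilon)\asymp\epsilon^\kappa$ for a rational $\kappa>0$. As $\Lambda$ is bounded, $|\bl-\bl'|\le C\,d(\bl,\bl')^\kappa$ for all pairs. Integrating Eq.~\eqref{eq:tail} gives $\cE_{n+1}\le CM^{-\kappa}$, while Eq.~\eqref{s:col} gives $\cE_{\col}\ge cM^{-\kappa}$. Since $\cE_{\col}\le\cE_{n+1}$, Eq.~\eqref{eq:main} follows. \qed

\emph{Uniformity in families.--}
The proof of Eq.~\eqref{eq:tail} applies unchanged if $S_0$ is itself a member of a definable family, and it then gives the same constants for all members. Polynomial probes of fixed degree form such a family, indexed by their coefficients. Moreover, this part of the proof uses only (G1)--(G4) and (G6), which hold in every o-minimal expansion of the real field. The structure $\mathbb{R}_{\rm an,exp}$ is o-minimal~\cite{dmm}. By the spectral theorem, the Gibbs states of an analytic Hamiltonian form a family definable in it and indexed by the temperature. This proves the claims on many-body probes.

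\subsection{How much can stepwise estimation gain?}

\begin{proposition}
For an identifiable analytic probe with exponent $\kappa$, $\cE_1\le CM^{-\kappa/2}$. If the rank of $\rho$ is constant on $\Lambda$, then $\cE_1\asymp M^{-\kappa}$.
\end{proposition}

\emph{Proof.--}
Measure each copy with one finite informationally complete POVM. Choose $\hat{\bl}$ whose outcome probabilities are nearest to the observed frequencies, and put $\Delta=\rho(\hat{\bl})-\rho(\bl)$. Hoeffding's inequality and the equivalence of norms give $\mathbb{E}\|\Delta\|_1^s=O(M^{-s/2})$ for each $s>0$, uniformly in $\bl$. The Powers--St{\o}rmer inequality~\cite{ps} states that $d^2\le\|\Delta\|_1$. Combined with $|\hat{\bl}-\bl|^2\le Cd^{2\kappa}$, it proves the first claim.

If the rank is constant, compactness gives a lower bound $p_*>0$ on all nonzero eigenvalues. Let $(p_j,u_j)$ and $(p'_k,u'_k)$ be the eigenpairs of the two states. Then
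\begin{equation}
d^2=\sum_{j,k}|\langle u_j|u'_k\rangle|^2\Big(\sqrt{p_j}-\sqrt{p'_k}\Big)^2\le\frac1{p_*}\sum_{j,k}|\langle u_j|u'_k\rangle|^2(p_j-p'_k)^2=\frac{\|\Delta\|_2^2}{p_*}.
\end{equation}
Hence $\cE_1\le CM^{-\kappa}$, and Eq.~\eqref{s:col} gives the reverse bound. \qed

Both remaining proofs use the following elementary fact. For real $s,s'$,
\begin{equation}
s^{2b+1}=s^{2b}(2+s)-2s^{2b},\qquad |s-s'|^{2b+1}\le4^b\,|s^{2b+1}-s'^{\,2b+1}| .
\label{s:invert}
\end{equation}
Knowing $s^{2b}$ and $s^{2b}(2+s)$ to within $\epsilon$ therefore determines $s$ to within $C\epsilon^{1/(2b+1)}$.

\begin{theorem}
For every integer $b\ge1$, the qubit probe of Eq.~\eqref{eq:qubit} satisfies Eq.~\eqref{eq:qubitrates} for all large $M$.
\end{theorem}

\emph{Proof.--}
\emph{(i) Two steps.}
The Bloch vector has length $1-2w\ge7/25$, and $|z|\le\sqrt2$. Thus $z$ is a Lipschitz function of the Bloch vector on the model. Pauli measurements on half of the copies, followed by projection onto the model, give $\hat z$ with $\mathbb{E}|\hat z-z|^2\le C/M$.

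On the other half, test the vector $\hat\psi^\perp$ orthogonal to $\psi(\hat z)$. The test succeeds with probability $p=w+(1-2w)|\langle\hat\psi^\perp|\psi\rangle|^2$, so $|\sqrt p-\sqrt w|\le|\hat z-z|$. By Eq.~\eqref{s:chernoff}, we have now estimated $(z,\sqrt w)$ with mean squared error $O(1/M)$. Choose $\hat{\bl}$ whose pair $(z,\sqrt w)$ is nearest to this estimate, which at most doubles the error. Since $\lambda_1=\operatorname{Re}z$ and $\lambda_2^{2b}=(\operatorname{Im}z)^b$, Eq.~\eqref{s:invert} and Jensen's inequality give $\cE_2\le CM^{-1/(2b+1)}$.

\emph{(ii) Collective measurements.}
Let $\rho_\pm$ be the states at $(\lambda_1,\pm\sqrt x)$. They have the same eigenvectors, and $\sqrt{w_+}-\sqrt{w_-}=\frac25x^{b+1/2}$. Hence $d^2\le Cx^{2b+1}$, while the squared distance between the parameters is $4x$. Taking $x=cM^{-1/(2b+1)}$ in Eq.~\eqref{s:col} gives $\cE_{\col}\ge cM^{-1/(2b+1)}$.

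\emph{(iii) One step.}
Let $t\le1/2$. Draw $\lambda_1$ uniformly from $[0,1]$, $x$ uniformly from $[t,2t]$, and $\lambda_2=\pm\sqrt x$ with a fair sign. Then $z$ is uniform on a rectangle of area $t$. For every unit vector $\phi$,
\begin{equation}
|\langle\phi|\rho_+-\rho_-|\phi\rangle|\le Ct^{2b+1/2},\qquad
\langle\phi|\rho_\pm|\phi\rangle\ge c\big(|\alpha+\beta z|^2+t^{2b}\big),
\end{equation}
where $\alpha=\langle\phi|0\rangle$ and $\beta=\langle\phi|1\rangle$. If $|\beta|\le1/3$, then $|\alpha+\beta z|\ge\sqrt2/3$. Otherwise $|\alpha+\beta z|\ge|z-z_0|/3$ with $z_0=-\alpha/\beta$. Integrating over the unit disk around $z_0$ and bounding the integrand by one elsewhere,
\begin{equation}
\mathbb{E}\,\frac1{|z-z_0|^2+t^{2b}}\le1+\frac\pi t\ln(1+t^{-2b}).
\end{equation}
By Eq.~\eqref{s:hell}, every POVM chosen independently of $z$ therefore has $\mathbb{E}H^2\le Ct^{4b}\ln(1/t)$ between $\rho_+$ and $\rho_-$.

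For $M$ copies this gives $\mathbb{E}v\le[CMt^{4b}\ln(1/t)]^{1/2}$. The right side is at most $1/2$ for $t=c(M\ln M)^{-1/(4b)}$, with $c$ small and $M$ large. Apply Eq.~\eqref{s:lecam} for each $z$ and each value of the protocol's random numbers, and then average. This yields $\cE_1\ge t/2$. \qed

\subsection{Necessity of $n+1$ steps}

\begin{theorem}
For every $n\ge1$ there is an identifiable polynomial probe with $n$ parameters on $\mathbb{C}^{n+2}$ that satisfies Eq.~\eqref{eq:sharp}.
\end{theorem}

\emph{Proof.--}
\emph{(i) The probe.}
Define integers by
\begin{equation}
g_{n+1}=0,\qquad g_j=(4n+1)g_{j+1}+5n,\qquad b=g_1+1,\qquad a_j=b-g_j .
\end{equation}
Then $1=a_1<a_2<\dots<a_{n+1}=b$. For $1\le j\le n$ we have
\begin{equation}
2a_{j+1}+\frac{a_{j+1}-a_j}{2n}-\frac12=2b+2,\qquad 4a_{j+1}\ge2b+2 .
\label{s:exp}
\end{equation}
The equality follows from $a_{j+1}-a_j=4ng_{j+1}+5n$, and the inequality from $2a_2-b-1=(4n-1)g_2+5n>0$.

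Let $\Lambda=[0,1]^{n-1}\times[-1,1]$. Put $x_j=\lambda_j$ for $j<n$ and $x_n=\lambda_n^2$. In the basis $|0\rangle,\dots,|n+1\rangle$, set
\begin{equation}
|v_j\rangle=x_j^{a_j}\sum_{k=0}^{n+1-j}x_j^k\,|j+k\rangle\quad(1\le j\le n),\qquad
|v_{n+1}\rangle=x_n^b(2+\lambda_n)|n+1\rangle .
\end{equation}
With $\chi=1/[2n(n+1)+18]$, define
\begin{equation}
R_j=\chi\sum_{l=1}^j|v_l\rangle\langle v_l|,\qquad
\rho^{(j)}=R_j+(1-\Tr R_j)|0\rangle\langle0| .
\end{equation}
The choice of $\chi$ ensures $\Tr R_j\le1/2$. The probe is $\rho=\rho^{(n+1)}$.

\emph{(ii) Upper bound.}
On the span of $|1\rangle,\dots,|n+1\rangle$ we have $\rho=V\operatorname{diag}(s_j^2)V^{T}$. Here $V$ is lower triangular, with unit diagonal and entries in $[0,1]$. The amplitudes are $s_j=\sqrt\chi\,x_j^{a_j}$ for $j\le n$ and $s_{n+1}=\sqrt\chi\,x_n^b(2+\lambda_n)$.

Consider real vectors $u$ in the span of $|1\rangle,\dots,|j\rangle$ with $u_j=1$. They satisfy $(V^Tu)_j=1$, so $\|\sqrt\rho\,u\|\ge s_j$. Equality holds for $u=(V^T)^{-1}|j\rangle$, which is such a vector and has norm at most $C$. Using this vector at a second point $\bl'$ gives
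\begin{equation}
s'_j\le\big\|\sqrt{\rho(\bl')}\,u\big\|\le s_j+C\,d(\bl,\bl').
\end{equation}
By symmetry, $|s_j-s_j'|\le Cd$ for all $j$.

For $j<n$ it follows that $|\lambda_j-\lambda_j'|\le Cd^{1/a_j}$. Since $b\ge a_n$, the quantity $\lambda_n^{2b}=x_n^b$ is a Lipschitz function of $s_n$. Together with $s_{n+1}$, Eq.~\eqref{s:invert} then gives $|\lambda_n-\lambda'_n|\le Cd^{1/(2b+1)}$. Thus the probe is identifiable with $\kappa\ge1/(2b+1)$, and Theorem~\ref{thm:upper} proves the first half of Eq.~\eqref{eq:sharp}.

\emph{(iii) Each signal masks the later ones.}
Let $t\le1/2$. Draw $x_1,\dots,x_n$ independently and uniformly from $[t,2t]$, and give $\lambda_n$ a fair sign. Fix $j\le n$, the values $x_1,\dots,x_{j-1}$, and a POVM. We claim that its outcome distributions for $\rho$ and $\rho^{(j)}$ satisfy
\begin{equation}
\mathbb{E}H^2\le Ct^{2b+2},
\label{s:mask}
\end{equation}
where the average is over the remaining variables.

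We have $\rho-\rho^{(j)}=\Theta-(\Tr\Theta)|0\rangle\langle0|$ with $\Theta=R_{n+1}-R_j$. Moreover $0\le\Theta\le Ct^{2a_{j+1}}\Pi_j$, where $\Pi_j$ projects onto the span of $|j\rangle,\dots,|n+1\rangle$. For a unit vector $\phi$ put $\beta=\|\Pi_j\phi\|$ and $\theta=\langle\phi|\Theta|\phi\rangle\le Ct^{2a_{j+1}}\beta^2$. Then $\langle\phi|\rho|\phi\rangle$ is at least $\theta+\chi|\langle\phi|v_j\rangle|^2$, and also at least $|\langle\phi|0\rangle|^2/2$. Hence
\begin{equation}
\frac{\langle\phi|\rho-\rho^{(j)}|\phi\rangle^2}{\langle\phi|\rho+\rho^{(j)}|\phi\rangle}
\le\frac{2\theta^2}{\theta+\chi|\langle\phi|v_j\rangle|^2}+4(\Tr\Theta)^2
\le2\theta\left(\frac{\theta}{\chi|\langle\phi|v_j\rangle|^2}\right)^{1/(4n)}+Ct^{4a_{j+1}},
\label{s:ratio}
\end{equation}
where we used $\min(1,s)\le s^{1/(4n)}$. The first term is absent if $\beta=0$, so assume $\beta>0$.

Now $|\langle\phi|v_j\rangle|\ge t^{a_j}|f(x_j)|$, where $f$ is a polynomial of degree at most $n$ whose coefficient vector has Euclidean norm $\beta$. Write $f(x)=f_0\prod_l(x-z_l)$, so that $\beta\le|f_0|\prod_l(1+|z_l|)$. For $|x|\le1$, considering $|z_l|\le2$ and $|z_l|>2$ separately shows that $|x-z_l|\ge\frac13(1+|z_l|)\min(1,|x-z_l|)$. Therefore
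\begin{equation}
|f(x)|\ge3^{-n}\beta\prod_l\min(1,|x-z_l|).
\end{equation}
For any complex $z_l$ we have $\mathbb{E}\min(1,|x_j-z_l|)^{-1/2}\le Ct^{-1/2}$. H\"older's inequality with $n$ factors then gives
\begin{equation}
\mathbb{E}\,|f(x_j)|^{-1/(2n)}\le C\beta^{-1/(2n)}t^{-1/2}.
\end{equation}
Insert this and the bound on $\theta$ into Eq.~\eqref{s:ratio}. The negative power of $\beta$ cancels, and the average of the first term is at most $Ct^{2a_{j+1}+(a_{j+1}-a_j)/(2n)-1/2}$. By Eq.~\eqref{s:exp}, both terms are at most $Ct^{2b+2}$, uniformly in $\phi$. Equation~\eqref{s:hell} now proves Eq.~\eqref{s:mask}.

\emph{(iv) Lower bound.}
Fix an $n$-step protocol. Compare the real experiment with an auxiliary one in which step $j$ receives copies of $\rho^{(j)}$ instead of $\rho$. For $j\le n$, the state $\rho^{(j)}$ depends only on $x_1,\dots,x_j$. In the auxiliary experiment, the batch size and the POVMs of step $j$ are therefore independent of $x_j,\dots,x_n$ and of the sign, and the full record is independent of the sign.

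For each $\bl$, run both experiments with the same random numbers, and couple their outcomes maximally at each step for as long as their records agree. The probability that they first differ at step $j$ is at most the total variation distance between the two outcome laws of that step, averaged over the auxiliary record of earlier steps. Condition on that record, the random numbers and $x_1,\dots,x_{j-1}$. Then Eq.~\eqref{s:mask} applies to each of the at most $M$ POVMs of step $j$. By subadditivity of $H^2$ and Jensen's inequality, the prior-averaged probability that the records ever differ is at most $n(CMt^{2b+2})^{1/2}$. This is at most $1/4$ for $t=cM^{-1/(2b+2)}$ with $c$ small.

In the auxiliary experiment, $\hat\lambda_n\lambda_n\le0$ with probability at least $1/2$. In the real experiment this event thus has probability at least $1/4$. When it occurs, $|\hat\lambda_n-\lambda_n|^2\ge x_n\ge t$. Hence $\cE_n\ge t/4$, which is the second half of Eq.~\eqref{eq:sharp}. \qed

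\end{document}
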